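\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\e{{\rm e}}\def\ii{{\rm i}}\def\dd{{\rm d}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bm}{\mathbf m}
\newcommand{\LL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Transition probabilities for the ASEP on a segment\\ with two open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the master equation of the asymmetric simple exclusion process on $N$ sites with particle insertion and removal at both ends. For general asymmetry and boundary rates we express the transition probability between any two configurations, jointly with the integrated current, as an $N$-fold integral over an explicit torus. The integrand consists of an exponential, two wave functions and $N$ quadratic denominators. The wave functions are given by nested contour integrals of products of elementary rational functions. As an application we sum over all final configurations and obtain the finite time distribution of the current in terms of an $N\times N$ determinant. The proofs use the double-row transfer matrix and a basis of shock measures, and do not require the generator to be diagonalisable.
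\end{abstract}

\section{Introduction}
The asymmetric simple exclusion process (ASEP) on a segment between two particle reservoirs is a standard model of boundary driven transport. Its stationary state is given by the matrix product ansatz \cite{DEHP}. Bethe equations for its spectrum were obtained by de Gier and Essler \cite{dGE}, and the large time cumulants of its current were found in \cite{GLMV,LP}. These results do not give the law of the process at a finite time.

In other geometries this law is known. Contour integral formulas for transition probabilities were found by Sch\"utz \cite{Sch97} and by Tracy and Widom \cite{TW08} on $\mathbb Z$, by Liu, Saenz and Wang \cite{LSW} on a ring, and in \cite{TW13} on the half-line with a closed boundary. The half-line with one reservoir was treated in \cite{GGMW,GMRW}. Recently Garbali, Gazi, de Gier, Mead and Wheeler \cite{GGGMW} gave a second formula for the half-line with insertion only, and summed it over final configurations. For arbitrary initial data all these formulas use plane waves attached to the particles, and rely on the number of particles being conserved or monotone. With two reservoirs it is neither. To our knowledge no integral formula has been available in this case; see \cite{DZ} for a combinatorial expansion in the totally asymmetric model.

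In this paper we give such a formula. Its integration variables are not the momenta of particles. They are the $N$ undetermined coefficients of an eigenvalue of Sklyanin's transfer matrix \cite{Skl}. These coefficients satisfy $N$ quadratic equations, and the main observation is that on the homogeneous lattice the $m$th equation is dominated by the square of the $m$th coefficient on a suitable torus. This provides the contours. We then compute in closed form the polynomials in the transfer matrix that produce a given configuration from a product state.

Several ingredients come from earlier work. Quadratic equations for the spectrum of the open XXZ chain with generic inhomogeneities appear in \cite{CYSW,FKN,KMN}. The idea of generating the state space by transfer matrices is that of Maillet and Niccoli \cite{MN}, and the description of a homogeneous Bethe algebra by generators and relations goes back to \cite{MTV}. Shock measures were introduced into the dynamics of the ASEP in \cite{BS}, see also \cite{Sch23}. Torus integrals of the type used below represent global residues \cite{CDS}, and multidimensional residues were applied to the totally asymmetric process on a ring in \cite{PP}.

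\subsection{ASEP on a segment}
Let $N\geq1$ and $[N]=\{1\ldots N\}$. A configuration is a subset $\mu\subseteq[N]$, listed as $\mu_1>\mu_2>\cdots$, with complement $\mu^c$. Particles jump to vacant neighbouring sites, to the right at rate $1$ and to the left at rate $q$. At site $1$ they are inserted at rate $\alpha$ and removed at rate $\gamma$. At site $N$ they are inserted at rate $\delta$ and removed at rate $\beta$. We assume
\[
0\leq q<1,\qquad \alpha>0,\qquad \beta,\gamma,\delta\geq0,\qquad\text{and write }\bar q=1-q .
\]
Let $\eta_t$ be the configuration at time $t$ and let $J_t$ be the number of insertions minus the number of removals at site $1$ up to time $t$. For $z\in\mathbb C\setminus\{0\}$ we consider
\begin{equation}\label{eq:def}
\mathbb P_t(\mu\to\nu;z):=\mathbb E_\mu\big[z^{J_t}1_{\eta_t=\nu}\big]=\bra\mu\e^{t\LL}\ket\nu,\qquad \LL=\sum_{i=0}^N\LL_i .
\end{equation}
Here $\LL$ acts on $(\mathbb C^2)^{\otimes N}$, where each factor has the basis $0$ (vacant), $1$ (occupied). The matrices
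\[
\LL_0=\begin{pmatrix}-\alpha&\alpha z\\ \gamma/z&-\gamma\end{pmatrix},\qquad
\LL_N=\begin{pmatrix}-\delta&\delta\\ \beta&-\beta\end{pmatrix}
\]
act on sites $1$ and $N$ respectively. For $0<i<N$ the matrix $\LL_i$ acts on sites $i,i+1$ and its non-zero entries are
\[
\bra{10}\LL_i\ket{01}=-\bra{10}\LL_i\ket{10}=1,\qquad \bra{01}\LL_i\ket{10}=-\bra{01}\LL_i\ket{01}=q .
\]
The \emph{transition probability} is the value of \eqref{eq:def} at $z=1$.

\subsection{Transition probability}
The boundary rates enter through the polynomials
\[
D(u)=\alpha+(\bar q-\alpha+\gamma)u-\gamma u^2,\qquad \bar D(u)=\beta+(\bar q-\beta+\delta)u-\delta u^2 .
\]
Fix a root $c$ of
\begin{equation}\label{eq:c}
\beta c^2-(\bar q-\beta+\delta)c-\delta=0 .
\end{equation}
The left hand side equals $\bar q$ at $c=-1$ and $-\delta$ at $c=0$, so $c\neq-1$ and there is always a root in $(-1,0]$. For $0\leq l<N$ put
\[
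b_l=zD(-cq^l/z),\qquad \alpha_l(w)=\alpha-\frac{\gamma cq^lw}{z},\qquad \gamma_l(w)=\gamma+\frac{\gamma cq^l}{zw}.
\]

We first define the functions of the integration variables $p=(p_0\ldots p_{N-1})$ that do not depend on $\mu$ and $\nu$. Let
\begin{gather}
\xi=\xi(u)=\frac{(1-u)(1-qu)}{u},\qquad Y=Y(u)=\frac{(1-u)^2}{u},\qquad \Omega=\alpha\beta z+q^{N-1}\frac{\gamma\delta}{z},\nonumber\\
\rho(u)=D(u)\bar D(u)\,\frac{1-q^2u^2}{u^2(1-qu^2)}\left(\frac{(1-qu)^2}{u}\right)^{N},\label{eq:rho}
\end{gather}
and
\begin{equation}\label{eq:Lambda}
\Lambda(u)=\Lambda(u;p)=\frac1{\rho(u)}\left[\rho(1)+\frac{\rho(1)-\rho(-1)}{2+2q}\,\xi+\xi(\xi+2+2q)\Big(\Omega\,\xi^N+\sum_{m=0}^{N-1}p_m\xi^m\Big)\right].
\end{equation}
We have $\rho(1)=(1+q)\bar q^{2N+2}$ and $\Lambda(1)=1$. A function that is holomorphic at $u=1$ and invariant under $u\mapsto u^{-1}$ is a holomorphic function of $Y$. The \emph{energy} $E$ and the quadratic polynomials $R_m$ are defined by
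\begin{equation}\label{eq:ER}
E(p)=-\frac{\bar q}{2}\,\Lambda'(1),\qquad \Lambda(u)\Lambda(u^{-1})=1+\sum_{m\geq0}R_m(p)\,Y^{m+1}.
\end{equation}
Note that $E(p)$ equals $\bar q^{-2N}p_0$ plus a constant.

Next we define the \emph{one-particle wave function} and the \emph{scattering factor}
\[
\phi(n,w)=\frac1{w-1}\left(\frac{1-qw}{1-w}\right)^{n-1},\qquad \Delta(w,w')=\frac{w-w'}{w-qw'}\,\frac{1-qww'}{1-ww'},
\]
and the \emph{boundary factors}
\[
\kappa(w)=\frac{D(w)}{1-w^2},\qquad \theta(w)=\frac{1+cw}{1+c/w},\qquad \bar\theta(w)=\frac{\bar D(w)}{w^2\bar D(w^{-1})\theta(w)} .
\]
For $\lambda=(\lambda_1>\cdots>\lambda_k)\subseteq[N]$ let
\begin{align}
\psi_\lambda(p)&=\oint\cdots\oint\prod_{i=1}^k\frac{\dd w_i}{2\pi\ii w_i}\frac{\phi(\lambda_i,w_i)}{b_{i-1}}
\bigg[\kappa(w_i)\Big(\theta(w_i)\Lambda(w_i)\prod_{j<i}\Delta(w_i,w_j)-1\Big)+\alpha_{i-1}(w_i)\bigg],\label{eq:psi}\\
\bar\psi_\lambda(p)&=\oint\cdots\oint\prod_{i=1}^k\frac{\dd w_i}{2\pi\ii}\frac{\phi(\lambda_i,w_i)}{b_{N-i}}
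\bigg[\kappa(w_i)\Big(\bar\theta(w_i)\Lambda(w_i)\prod_{j<i}\Delta(w_i,w_j)-1\Big)+\gamma_{N-i}(w_i)\bigg],\label{eq:psibar}
\end{align}
where the contours are the nested circles $|w_i-1|=3^{-i}r$ with $r>0$ sufficiently small. All circles in this paper are positively oriented. Both functions are polynomials in $p$ of degree at most $k$, and $\psi_\emptyset=\bar\psi_\emptyset=1$. Finally set
\begin{equation}\label{eq:FG}
F_\mu=\sum_{\lambda\supseteq\mu}\psi_\lambda\prod_{i:\,\lambda_i\notin\mu}(-cq^{i-1}),\qquad
G_\nu=\sum_{\lambda\supseteq\nu^c}\bar\psi_\lambda\prod_{i:\,\lambda_i\in\nu}cq^{N-\lambda_i-i+1},
\end{equation}
and $C_N=(-1)^{N(N+1)/2}\,4^N\,\bar q^{-2N(N+1)}$.

\begin{thm}\label{thm:main}
Suppose that $b_0\cdots b_{N-1}\neq0$. For all $\mu,\nu\subseteq[N]$ and $t\geq0$,
\begin{equation}\label{eq:main}
\mathbb P_t(\mu\to\nu;z)=C_N\,b_0\cdots b_{N-1}\oint\frac{\dd p_0}{2\pi\ii}\cdots\oint\frac{\dd p_{N-1}}{2\pi\ii}\;
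\frac{\e^{tE(p)}F_\mu(p)\,G_\nu(p)}{R_0(p)\cdots R_{N-1}(p)},
\end{equation}
where the contours are the circles $|p_m|=L^{2-2^{-m}}$ with $L$ sufficiently large.
\end{thm}

The hypothesis excludes no rates. Indeed, $D$ is concave with $D(0)=\alpha>0$ and $D(1)=\bar q>0$, so for $c\in(-1,0]$ and $z=1$ all $b_l$ are positive. For fixed rates at most $2N$ values of $z$ are excluded. Cauchy's formula in $z$ therefore turns \eqref{eq:main} into the joint law of $\eta_t$ and $J_t$.

\begin{remark}
If $\delta=0$ we may take $c=0$. Then $b_l=\alpha z$, and the sums in \eqref{eq:FG} reduce to the single integrals $F_\mu=\psi_\mu$ and $G_\nu=\bar\psi_{\nu^c}$. For $N=1$ and general rates one finds $R_0=-4\bar q^{-2}\det(E-\LL)$ and
\[
b_0\psi_{(1)}=E+\alpha-\gamma c/z+\delta-\beta c,\qquad b_0\bar\psi_{(1)}=E+\gamma+\gamma c/z+\beta+\beta c,
\]
and \eqref{eq:main} is the resolvent formula for a $2\times2$ matrix.
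\end{remark}

\begin{remark}
The proof uses only \eqref{eq:c}, $q\neq\pm1$ and $b_l\neq0$. Under these conditions \eqref{eq:main} holds for complex parameters and complex $t$. It thus also gives the propagator of the open XXZ chain with non-diagonal boundary fields, to which $\LL$ is conjugate \cite{dGE}.
\end{remark}

\subsection{The distribution of the current}
As in \cite{GGGMW}, the sum over final configurations can be carried out. For the process started from $\mu$, the net number of particles that have left through site $N$ by time $t$ is $J_t-|\eta_t|+|\mu|$. Define
\begin{equation}\label{eq:H}
H(p)=\det_{0\leq i,m<N}\left[\frac{-\bar q}{2(1+c)}\oint\frac{\dd u}{2\pi\ii}\,
\frac{D(u)(1+cu/z)(1+c/u)}{u^3\,\bar D(u^{-1})}\,\big(1+\Lambda(u)\big)\frac{\xi(u)^m}{Y(u)^{i+1}}\right],
\end{equation}
where the contour is a small circle around $u=1$.

\begin{thm}\label{thm:current}
With the hypothesis and the contours of Theorem \ref{thm:main},
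\begin{equation}\label{eq:current}
\mathbb E_\mu\big[z^{J_t-|\eta_t|}\big]=C_N\oint\frac{\dd p_0}{2\pi\ii}\cdots\oint\frac{\dd p_{N-1}}{2\pi\ii}\;
\frac{\e^{tE(p)}F_\mu(p)\,H(p)}{R_0(p)\cdots R_{N-1}(p)} .
\end{equation}
If $c\geq0$ and the initial configuration has the Bernoulli product law of density $c/(1+c)$, the same formula holds with $F_\mu$ replaced by $(1+c)^{-N}$. In particular, for $\delta=0$ and the empty initial configuration it holds with $c=0$ and $F_\emptyset=1$.
\end{thm}

We do not address the asymptotics of \eqref{eq:main} and \eqref{eq:current} as $N\to\infty$.

\subsection{Outline}
In Section \ref{sec:T} we construct commuting matrices $P=(P_0\ldots P_{N-1})$ that satisfy $E(P)=\LL$ and $R_m(P)=0$. In Section \ref{sec:psi} we show that $\psi_\lambda(P)$ and $\bar\psi_\lambda(P)$ create shock states from two product states. In Section \ref{sec:main} we identify the matrix element between these product states with the torus integral, which proves Theorem \ref{thm:main}. Theorem \ref{thm:current} is proved in Section \ref{sec:current}.

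\section{Transfer matrix $T(u)$}\label{sec:T}
The properties of the transfer matrix that we need are standard in other normalisations \cite{Skl,CYSW,KMN}. Since the constants matter, we derive them here from the local relations.

\subsection{Scattering operators}
Let $f(u)=(1-u)/(1-qu)$ and
\[
\check R_i(u)=1+f(u)\LL_i\quad(0<i<N),\qquad K(u)=1+\frac{1-u^2}{D(u)}\LL_0,\qquad \bar K(u)=1+\frac{1-u^2}{\bar D(u)}\LL_N .
\]
These are the bulk and boundary matrices of the stochastic six-vertex model \cite{CRV,GGMW}. Each equals the identity at $u=1$ and is inverted by $u\mapsto u^{-1}$. They satisfy the Yang--Baxter and reflection equations
\begin{align*}
\check R_i(u)\check R_{i+1}(uv)\check R_i(v)&=\check R_{i+1}(v)\check R_i(uv)\check R_{i+1}(u),\\
K(v)\check R_1(uv)K(u)\check R_1(u/v)&=\check R_1(u/v)K(u)\check R_1(uv)K(v),
\end{align*}
and the second equation also holds for $\bar K$ and $\check R_{N-1}$. The parameter $z$ does not affect these relations, because it is introduced by conjugating with $\mathrm{diag}(1,z)^{\otimes N}$, which commutes with $\check R_i$.

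We attach an inhomogeneity $y_j$ to each site. Throughout, $y=(y_1\ldots y_N)$ lies in a small neighbourhood of $\one=(1\ldots1)$ that is stable under permutations and inversions of the coordinates. The affine Weyl group of type $\mathrm C$, with generators $s_0\ldots s_N$, acts on $y$ from the right: $s_0$ inverts $y_1$, $s_N$ inverts $y_N$, and $s_i$ exchanges $y_i$ and $y_{i+1}$ otherwise. Put
\[
M_0(y)=K(y_1),\qquad M_i(y)=\check R_i(y_{i+1}/y_i)\quad(0<i<N),\qquad M_N(y)=\bar K(y_N^{-1}).
\]
The relations above are the Coxeter relations for these matrices. Hence $M_g(y)$ is well defined for every group element $g$ by $M_{s_i}=M_i$ and $M_{gg'}(y)=M_g(y)M_{g'}(yg)$. The two reflections
\[
a_j=s_{j-1}\cdots s_1s_0s_1\cdots s_{j-1},\qquad \bar a_j=s_j\cdots s_{N-1}s_Ns_{N-1}\cdots s_j
\]
both invert $y_j$, and they commute with $a_i$ and $\bar a_i$ for $i\neq j$. The translations $a_j\bar a_j$ commute and fix $y$. Therefore the \emph{scattering operators}
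\[
S_j(y)=M_{a_j\bar a_j}(y),\qquad j=1\ldots N,
\]
commute with each other.

\subsection{Polynomial structure}
Define $\rho(u;y)$ by replacing the last factor of \eqref{eq:rho} with
\[
\Pi(u)=\prod_{j=1}^N\frac{(1-qu/y_j)(1-quy_j)}{u},
\]
and define $\Lambda(u;p,y)$ by \eqref{eq:Lambda} with this $\rho$. Both are invariant under $y\mapsto ys_i$.

\begin{prop}\label{prop:T}
There are commuting matrices $P_0(y)\ldots P_{N-1}(y)$, holomorphic in $y$, with the following properties, where $T(u)=T(u;y):=\Lambda(u;P(y),y)$.
\begin{itemize}
\item[(a)] $T(y_j^{\pm1})=S_j(y)^{\pm1}$ for $j=1\ldots N$.
\item[(b)] $M_i(y)P_m(ys_i)=P_m(y)M_i(y)$ for $0\leq i<N$.
\item[(c)] For $P=P(\one)$ we have $E(P)=\LL$ and $R_0(P)=\cdots=R_{N-1}(P)=0$.
\end{itemize}
\end{prop}
\begin{proof}
Add an auxiliary site $N+1$ and consider
\[
\mathcal M(u)=\kappa(u)\Pi(u)\,\check R_N(u/y_N)\cdots\check R_1(u/y_1)K(u)\check R_1(uy_1)\cdots\check R_N(uy_N)
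=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},
\]
where the blocks refer to the auxiliary site. Put $\mathsf U=\mathsf A-\mathsf D$, $\mathsf V=u^{-1}\mathsf A-u\mathsf D$ and $X=u^{-1}+qu=\xi+1+q$. With no sites we have
\[
(\mathsf B,\mathsf C,\mathsf U,\mathsf V)=(\alpha z,\ \gamma/z,\ \gamma-\alpha,\ \bar q-\alpha+\gamma).
\]
Adding a site with inhomogeneity $x$ multiplies $\mathcal M$ by one $\check R$-matrix on each side. Writing the result as a $2\times2$ matrix on the new site, with $Z=x+x^{-1}$, we get
\begin{align*}
\mathsf B&\mapsto\begin{pmatrix}(X-x-q/x)\mathsf B&0\\ \bar q(\mathsf V-\mathsf U/x)&(X-qx-1/x)\mathsf B\end{pmatrix},\\
\mathsf C&\mapsto q\begin{pmatrix}(X-qx-1/x)\mathsf C&\bar q(\mathsf V-x\mathsf U)\\0&(X-x-q/x)\mathsf C\end{pmatrix},\\
\mathsf U&\mapsto\begin{pmatrix}q(X-Z)\mathsf U+q\bar q\,\mathsf V&\bar q\big((1+q)x-X\big)\mathsf B\\ \bar q\big((1+q)/x-X\big)\mathsf C&(X-qZ)\mathsf U-\bar q\,\mathsf V\end{pmatrix},\\
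\mathsf V&\mapsto\begin{pmatrix}(X-qZ)\mathsf V-\bar q\,\mathsf U&\bar q(xX-1-q)\mathsf B\\ \bar q(X/x-1-q)\mathsf C&q(X-Z)\mathsf V+q\bar q\,\mathsf U\end{pmatrix}.
\end{align*}
So all four are polynomials in $X$ of degree at most $N$. The coefficients of $X^N$ in $\mathsf B$ and $\mathsf C$ are the scalars $\alpha z$ and $q^N\gamma/z$. Since $\mathsf C$ is divisible by $q$, we may assume $q\neq0$ below and obtain $q=0$ by continuity.

Let $e_1=\beta-\delta$, $e_2=\bar q-e_1$ and
\[
\zeta=\xi(\xi+2+2q)=\frac{(1-u^2)(1-q^2u^2)}{u^2},\qquad g_1=-e_2X-(1+q)e_1,\qquad g_2=e_1X+(1+q)e_2 .
\]
Define
\[
\mathcal T(u)=\zeta\big(\beta\mathsf B+\delta q^{-1}\mathsf C\big)+g_1\mathsf U+g_2\mathsf V=\tr_{N+1}\big(\widetilde K\mathcal M(u)\big),\qquad
\widetilde K=\begin{pmatrix}g_1+g_2/u&\delta\zeta/q\\ \beta\zeta&-g_1-ug_2\end{pmatrix},
\]
where $\widetilde K$ acts on the auxiliary site. This is a polynomial in $\xi$ of degree at most $N+2$, and the coefficient of $\xi^{N+2}$ is $\Omega$.

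At $u=\pm1$ the product of the matrices $\check R$ and $K$ in $\mathcal M$ is the identity. From $\mathsf V\mp\mathsf U=(1\mp u)(u^{-1}\mathsf A\pm\mathsf D)$ it follows that $\mathsf V\mp\mathsf U=\pm D(\pm1)\Pi(\pm1)$ at $u=\pm1$. At these points $\zeta=0$ and $X=\pm(1+q)$, so that
\[
\mathcal T(\pm1)=(1+q)(e_2\pm e_1)(\mathsf V\mp\mathsf U)=\rho(\pm1;y).
\]
Hence $T(u):=\mathcal T(u)/\rho(u;y)$ has the form $\Lambda(u;P(y),y)$, with matrices $P_m(y)$ that are Laurent polynomials in $y$.

Up to an invariant scalar, $\mathcal M(u)$ is the matrix $M_{a_{N+1}}(y_1\ldots y_N,u)$ of the system with $N+1$ sites. As $a_{N+1}$ commutes with $s_0\ldots s_{N-1}$, we obtain (b).

For (a) we use the identities
\[
qg_1+g_2/u=u^{-2}(1-q^2u^2)(e_1+e_2u),\qquad g_1+qug_2=-u^{-1}(1-q^2u^2)(e_2+e_1u),
\]
which give the diagonal entries of
\[
(1-qu^2)\tr_{N+1}\big(\widetilde K\check R_N(u^2)\big)=\zeta\,\bar D(u)\,\bar K(u).
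\]
The off-diagonal entries are immediate. At $u=y_N$ we have $\check R_N(u/y_N)=1$, and the last display gives $T(y_N)=M_{a_N}(y)\bar K(y_N)=S_N$. At $u=y_N^{-1}$ we have $\check R_N(uy_N)=1$, and it gives $T(y_N^{-1})=\bar K(y_N^{-1})M_{a_N}(y)^{-1}=S_N^{-1}$. The other values of $j$ follow from (b), since conjugation by $s_j$ exchanges the translations $a_j\bar a_j$ and $a_{j+1}\bar a_{j+1}$.

For generic $y$ the numbers $\xi(y_j)$ are distinct and $\zeta(y_j)\neq0$. By (a) and interpolation, each $P_m(y)$ is then a linear combination of $1,S_1\ldots S_N$. So the $P_m(y)$ commute for generic $y$, and by continuity for all $y$.

It remains to prove (c). By (a), the holomorphic function $T(u)T(u^{-1})-1$ of $Y$ vanishes at the points $0,Y(y_1)\ldots Y(y_N)$, which are distinct for generic $y$. In the limit $y\to\one$ it has a zero of order at least $N+1$ at $Y=0$. This says that $R_m(P)=0$ for $m<N$. Finally, for $y=(1\ldots1,u)$ we have
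\[
T(u;y)=S_N(y)=\check R_{N-1}(u)\cdots\check R_1(u)K(u)\check R_1(u)\cdots\check R_{N-1}(u)\bar K(u)=1+\frac{2(1-u)}{\bar q}\LL+O\big((1-u)^2\big).
\]
Since $T(1;y)=1$ for every $y$, it follows that $\partial_uT(1;\one)=-2\LL/\bar q$, that is, $E(P)=\LL$.
\end{proof}

\section{Wave functions $\psi_\lambda$ and $\bar\psi_\lambda$}\label{sec:psi}

\subsection{The shock basis}
For $\lambda\subseteq[N]$ and $i\in[N]$ let $l(i)$ be the number of elements of $\lambda$ greater than $i$. Define
\[
\bra{\bm_\lambda(y)}=\bigotimes_{i=1}^N\begin{cases}(0,\,1)&i\in\lambda\\ (1,\,cq^{l(i)}y_i)&i\notin\lambda\end{cases}
\qquad\quad
\ket{\bm_\lambda(y)}=\bigotimes_{i=1}^N\begin{cases}(-cq^{l(i)}y_i,\,1)^{\mathsf T}&i\in\lambda\\ (1,\,0)^{\mathsf T}&i\notin\lambda\end{cases}
\]
We call the elements of $\lambda$ \emph{shocks}. These are dual bases. Indeed, if $\lambda\neq\lambda'$, then the factor of $\langle\bm_\lambda|\bm_{\lambda'}\rangle$ at the largest site where they differ vanishes, while for $\lambda=\lambda'$ all factors equal $1$.

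\begin{lemma}\label{lem:shock}
(a) For $0<i<N$ we have $\bra{\bm_\lambda(y)}M_i(y)\ket{\bm_{\lambda'}(ys_i)}=\bra\lambda M_i(y)\ket{\lambda'}$.

(b) The element $\bra{\bm_\lambda(y)}M_0(y)\ket{\bm_{\lambda'}(ys_0)}$ vanishes unless $\lambda\setminus\{1\}=\lambda'\setminus\{1\}$. If this set has $l$ elements, the four remaining elements form the matrix
\[
1+\frac1{\kappa(y_1)}\begin{pmatrix}-\alpha_l(y_1)&b_l\\ \gamma/z&-\gamma_l(y_1)\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
(a) Put $f=f(y_{i+1}/y_i)$, so that
\begin{equation}\label{eq:f}
(1-f)y_i=(1-qf)y_{i+1}.
\end{equation}
Write $\mathsf s(x)=(1,cq^{l(i+1)}x)$ and $\mathsf o=(0,1)$. Comparing components with the help of \eqref{eq:f} gives
\begin{align*}
\big(\mathsf s(y_i)\otimes\mathsf s(y_{i+1})\big)M_i&=\mathsf s(y_{i+1})\otimes\mathsf s(y_i),\\
\big(\mathsf o\otimes\mathsf s(y_{i+1})\big)M_i&=(1-f)\,\mathsf o\otimes\mathsf s(y_i)+f\,\mathsf s(qy_{i+1})\otimes\mathsf o,\\
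\big(\mathsf s(qy_i)\otimes\mathsf o\big)M_i&=qf\,\mathsf o\otimes\mathsf s(y_i)+(1-qf)\,\mathsf s(qy_{i+1})\otimes\mathsf o,
\end{align*}
and $\mathsf o\otimes\mathsf o$ is fixed. The factors at the other sites do not change when a shock moves between $i$ and $i+1$.

(b) The factors at sites $2\ldots N$ do not depend on whether $1\in\lambda$, so the computation takes place at site $1$. With $u=y_1$ and $c'=cq^l$, the upper right entry is
\[
(1,c'u)K(u)(-c'/u,1)^{\mathsf T}=\kappa(u)^{-1}\Big[(z+c'/u)(\alpha-\gamma c'u/z)-c'D(u)/u\Big]=b_l/\kappa(u).
\]
The other three entries are immediate.
\end{proof}

The two extreme basis elements are also compatible with the right boundary. Set
\[
\bra{\pi(y)}=\prod_{j=1}^N\frac1{1+cy_j}\,\bra{\bm_\emptyset(y)},\qquad
\ket{\bar\pi(y)}=\prod_{j=1}^N\bar n(y_j)\,\ket{\bm_{[N]}(y)},\qquad \bar n(u)=\frac{\bar D(u)}{u(1+cu)} .
\]

\begin{lemma}\label{lem:inv}
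For $1\leq i\leq N$ we have $\bra{\pi(y)}M_i(y)=\bra{\pi(ys_i)}$ and $M_i(y)\ket{\bar\pi(ys_i)}=\ket{\bar\pi(y)}$. Moreover,
\begin{equation}\label{eq:flip}
\begin{aligned}
\bra{\bm_\emptyset(ys_0)}M_0(y)^{-1}&=\theta(y_1^{-1})\,\bra{\bm_\emptyset(y)}\,T(y_1^{-1}),\\
M_0(y)\ket{\bm_{[N]}(ys_0)}&=\bar\theta(y_1)\,T(y_1)\ket{\bm_{[N]}(y)} .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For $i<N$ the invariance follows from Lemma \ref{lem:shock}(a). For $i=N$ let $v(u)=(1,cu)/(1+cu)$. Equation \eqref{eq:c} is equivalent to $c\bar D(x)=(\beta c-\delta x)(1+cx)$, which gives $v(u)\bar K(u^{-1})=v(u^{-1})$. This is the first claim.

For a row vector $v=(v_0,v_1)$ put $v^\perp=(-v_1,v_0)^{\mathsf T}$. Every $2\times2$ matrix $A$ satisfies $A(vA)^\perp=(\det A)\,v^\perp$. The factor of $\ket{\bar\pi}$ at site $N$ is $u^{-1}\bar D(u)v(u)^\perp$ with $u=y_N$, and $\det\bar K(u^{-1})=\bar D(u)/(u^2\bar D(u^{-1}))$. This gives the second claim.

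By Proposition \ref{prop:T}(a) we have $T(y_1)=M_0(y)M_{\bar a_1}(ys_0)$, and $\bar a_1$ is a word in $s_1\ldots s_N$. Hence $\bra{\pi(y)}T(y_1^{-1})=\bra{\pi(ys_0)}M_0(y)^{-1}$ and $T(y_1)\ket{\bar\pi(y)}=M_0(y)\ket{\bar\pi(ys_0)}$. Removing the scalar normalisations gives \eqref{eq:flip}.
\end{proof}

\subsection{Creation of shocks}
From now on a basis vector without argument is taken at $y=\one$.

\begin{prop}\label{prop:create}
For every $\lambda\subseteq[N]$,
\[
\bra{\bm_\lambda}=\bra{\bm_\emptyset}\,\psi_\lambda(P),\qquad \ket{\bm_{\lambda^c}}=\bar\psi_\lambda(P)\ket{\bm_{[N]}} .
\]
Consequently $\bra\mu=\bra{\bm_\emptyset}F_\mu(P)$ and $\ket\nu=G_\nu(P)\ket{\bm_{[N]}}$.
\end{prop}
\begin{proof}
We prove an inhomogeneous version. Define $\psi_\lambda(p,y)$ and $\bar\psi_\lambda(p,y)$ by \eqref{eq:psi} and \eqref{eq:psibar}, using $\Lambda(w;p,y)$ and replacing $\phi(n,w)$ with
\[
\phi(n,w;y)=\frac1{wy_n-1}\prod_{j<n}\frac{1-qwy_j}{1-wy_j}\qquad\text{and}\qquad
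\bar\phi(n,w;y)=\frac1{w-y_n}\prod_{j<n}\frac{y_j-qw}{y_j-w}
\]
respectively. We keep the contours fixed and take $y$ so close to $\one$ that all $y_j^{\pm1}$ lie inside the smallest circle. We claim that
\begin{equation}\label{eq:inh}
\bra{\bm_\lambda(y)}=\bra{\bm_\emptyset(y)}\,\psi_\lambda(P(y),y),\qquad
\ket{\bm_{\lambda^c}(y)}=\bar\psi_\lambda(P(y),y)\ket{\bm_{[N]}(y)} .
\end{equation}
All terms are continuous in $y$, so in each step we may assume that $y$ is generic. The claim is trivial for $\lambda=\emptyset$. Every $\lambda$ is reached from $\emptyset$ by two moves: adjoining the element $1$, and increasing the smallest element by one. We check that both moves preserve the first identity in \eqref{eq:inh}, and then do the same for the second.

\emph{Adjoining the element $1$.} Let $\lambda$ have $k-1$ elements, all greater than $1$, and put $w=y_1^{-1}$. Lemma \ref{lem:shock}(b), applied at $ys_0$, gives
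\[
\bra{\bm_\lambda(ys_0)}M_0(y)^{-1}=\Big(1-\frac{\alpha_{k-1}(w)}{\kappa(w)}\Big)\bra{\bm_\lambda(y)}+\frac{b_{k-1}}{\kappa(w)}\bra{\bm_{\lambda\cup\{1\}}(y)} .
\]
By \eqref{eq:inh} for $\lambda$, Proposition \ref{prop:T}(b) and \eqref{eq:flip}, the left hand side equals
$\bra{\bm_\emptyset(y)}\theta(w)T(w)\psi_\lambda(P(y),ys_0)$. Thus $\bra{\bm_{\lambda\cup\{1\}}(y)}$ is obtained from $\bra{\bm_\emptyset(y)}$ by applying the polynomial
\begin{equation}\label{eq:step}
\frac1{b_{k-1}}\Big[\kappa(w)\big(\theta(w)\Lambda(w)\psi_\lambda(p,ys_0)-\psi_\lambda(p,y)\big)+\alpha_{k-1}(w)\psi_\lambda(p,y)\Big]
\end{equation}
at $p=P(y)$. For $n>1$ we have
\[
\phi(n,w';ys_0)=\Delta(w,w')\,\phi(n,w';y).
\]
So \eqref{eq:step} is the integral for $\psi_\lambda(p,y)$ with one more factor in the integrand, namely $b_{k-1}^{-1}$ times the $k$th square bracket of \eqref{eq:psi} at $w_k=w$.

Now fix $w_1\ldots w_{k-1}$ on their contours. The $k$th bracket is holomorphic in $w_k$ on and inside the $k$th circle. Indeed, the poles $w_k=w_j^{-1}$ and $w_k=qw_j$ lie outside it, and the pole of $\kappa$ at $1$ cancels because $\theta(1)=\Lambda(1)=\Delta(1,w_j)=1$. Integration against $\phi(1,w_k;y)\,\dd w_k/(2\pi\ii w_k)$ therefore evaluates the bracket at $w_k=y_1^{-1}$. Hence \eqref{eq:step} equals $\psi_{\lambda\cup\{1\}}(p,y)$.

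\emph{Increasing the smallest element.} Let $n<N$ be the smallest element of $\lambda$, suppose that $n+1\notin\lambda$, and let $\lambda^+$ be obtained by replacing $n$ with $n+1$. With $f=f(y_{n+1}/y_n)$, Lemma \ref{lem:shock}(a) gives
\[
\bra{\bm_\lambda(y)}M_n(y)=(1-f)\bra{\bm_\lambda(ys_n)}+f\bra{\bm_{\lambda^+}(ys_n)} .
\]
The left hand side equals $\bra{\bm_\emptyset(ys_n)}\psi_\lambda(P(ys_n),y)$ by Proposition \ref{prop:T}(b) and Lemma \ref{lem:inv}. Equation \eqref{eq:f} gives
\[
\phi(n,w;y)=(1-f)\phi(n,w;ys_n)+f\phi(n+1,w;ys_n),
\]
and all other factors of the integrand are symmetric in $y_n,y_{n+1}$. So
\[
\psi_\lambda(p,y)=(1-f)\psi_\lambda(p,ys_n)+f\psi_{\lambda^+}(p,ys_n).
\]
Dividing by $f$, we obtain the claim for $\lambda^+$.

\emph{The second identity.} For the first move put $w=y_1$. The set $\lambda^c\setminus\{1\}$ has $N-k$ elements, so Lemma \ref{lem:shock}(b) gives
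\[
M_0(y)\ket{\bm_{\lambda^c}(ys_0)}=\Big(1-\frac{\gamma_{N-k}(w)}{\kappa(w)}\Big)\ket{\bm_{\lambda^c}(y)}+\frac{b_{N-k}}{\kappa(w)}\ket{\bm_{(\lambda\cup\{1\})^c}(y)} .
\]
The left hand side equals $\bar\theta(w)T(w)\bar\psi_\lambda(P(y),ys_0)\ket{\bm_{[N]}(y)}$. For $n>1$ we again have $\bar\phi(n,w';ys_0)=\Delta(w,w')\bar\phi(n,w';y)$. Integration against $\bar\phi(1,w_k;y)\,\dd w_k/2\pi\ii$ evaluates the $k$th bracket of \eqref{eq:psibar} at $y_1$, and we conclude as before. For the second move we compare the identities
\begin{align*}
M_n(y)\ket{\bm_{\lambda^c}(ys_n)}&=(1-qf)\ket{\bm_{\lambda^c}(y)}+f\ket{\bm_{(\lambda^+)^c}(y)},\\
\bar\phi(n,w;ys_n)&=(1-qf)\bar\phi(n,w;y)+f\bar\phi(n+1,w;y),
\end{align*}
which follow from Lemma \ref{lem:shock}(a) and \eqref{eq:f}. This proves \eqref{eq:inh}, and we set $y=\one$.

Finally, expand $\bra\mu=\sum_\lambda\langle\mu|\bm_\lambda\rangle\bra{\bm_\lambda}$ and $\ket\nu=\sum_\lambda\ket{\bm_{\lambda^c}}\langle\bm_{\lambda^c}|\nu\rangle$. The coefficients are those of \eqref{eq:FG}, because to the right of $\lambda_i$ there are $i-1$ elements of $\lambda$ and $N-\lambda_i-i+1$ elements of $\lambda^c$.
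\end{proof}

\section{Proof of Theorem \ref{thm:main}: Transition probability}\label{sec:main}

\subsection{The torus integral}
Let $d(m)=2-2^{-m}$. This function is increasing and strictly concave, with values in $[1,2)$ for $m\geq0$. Give $p_m$ the \emph{weight} $d(m)$ and extend the weight additively to monomials. The monomial $p_0\cdots p_{N-1}$ has weight
\[
d_*=2N-2+2^{1-N}.
\]
Every monomial of degree less than $N$ has weight less than $d_*$.

By \eqref{eq:Lambda}, the coefficient of $p_m$ in $\Lambda(u)$ is
\begin{equation}\label{eq:gm}
\frac{\xi^{m+1}(\xi+2+2q)}{\rho(u)}=2\bar q^{-2N-2}\big(-\bar q(u-1)\big)^{m+1}\big(1+O(u-1)\big).
\end{equation}
So $p_ip_j$ can occur in $R_m$ only if $i+j\leq2m$, and then $d(i)+d(j)<2d(m)$ unless $i=j=m$. Linear terms have weight less than $2\leq2d(m)$. Since $(u-1)(u^{-1}-1)=-Y$, we obtain
\begin{equation}\label{eq:lead}
R_m=A_mp_m^2+(\text{monomials of smaller weight}),\qquad A_m=(-1)^{m+1}\,4\,\bar q^{2m-4N-2}.
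\end{equation}
Consequently, on the closed polydisc $|p_i|\leq L^{d(i)}$,
\begin{equation}\label{eq:dom}
R_m-A_mp_m^2=o\big(L^{2d(m)}\big)\qquad\text{uniformly as }L\to\infty .
\end{equation}
For large $L$ the $R_m$ therefore have no zeros on the torus $|p_i|=L^{d(i)}$. For an entire function $g$ the integral over this torus,
\[
I[g]=\oint\frac{\dd p_0}{2\pi\ii}\cdots\oint\frac{\dd p_{N-1}}{2\pi\ii}\,\frac{g(p)}{R_0(p)\cdots R_{N-1}(p)},
\]
does not depend on $L$. Let $\mathcal A=\mathbb C[p]/(R_0\ldots R_{N-1})$.

\begin{lemma}\label{lem:I}
(a) The dimension of $\mathcal A$ is at most $2^N$.

(b) The functional $I$ vanishes on the ideal $(R_0\ldots R_{N-1})$.

(c) It vanishes on monomials of weight less than $d_*$, and $I[p_0\cdots p_{N-1}]=\prod_mA_m^{-1}$.
\end{lemma}
\begin{proof}
(a) By \eqref{eq:lead}, a monomial divisible by some $p_m^2$ is congruent to a combination of monomials of smaller weight. Only finitely many monomials lie below a given weight, so the squarefree monomials span $\mathcal A$.

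(b) Let $g$ be divisible by $R_m$ and fix the variables other than $p_m$ on their circles. By \eqref{eq:dom} the remaining denominators have no zeros in the disc $|p_m|\leq L^{d(m)}$. So the integral over $p_m$ vanishes.

(c) By \eqref{eq:dom}, a monomial $g$ of weight $d$ satisfies $I[g]=O(L^{d-d_*})$. For $g=p_0\cdots p_{N-1}$ the integrand is $(1+o(1))\prod_m(A_mp_m)^{-1}$. Now let $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $I[\psi_\lambda]=0$ for $\lambda\neq[N]$, and $I[\psi_{[N]}]=(C_Nb_0\cdots b_{N-1})^{-1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:I}(c), terms of degree less than $N$ do not contribute. This proves the first claim and leaves the part of $\psi_{[N]}$ of degree $N$.

For $n=1\ldots N$ let $v_n=w_{N+1-n}-1$ be the variable attached to site $n$ in \eqref{eq:psi}, so that $|v_n|=|v_{n+1}|/3$. Consider the term in which the bracket of site $n$ contributes $p_{m_n}$. By \eqref{eq:gm} and $\kappa(1+v)=-\bar q(1+O(v))/(2v)$, its coefficient is
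\[
\frac1{b_0\cdots b_{N-1}}\oint\cdots\oint\prod_{n=1}^N\frac{\dd v_n}{2\pi\ii v_n}\,\frac{(-\bar q)^{n+m_n+1}}{\bar q^{2N+2}}\,v_n^{m_n-n+1}\big(1+O(v_n)\big)\prod_{n<n'}\Delta(1+v_n,1+v_{n'}),
\]
where the factors $1+O(v_n)$ are holomorphic near $0$. We have
\[
\Delta(1+v,1+v')=\frac{1-q(1+v)(1+v')}{1+v-q(1+v')}\cdot\frac{1-v/v'}{1+v/v'+v}.
\]
Change variables to $\tau_n=v_n/v_{n+1}$ for $n<N$ and $\tau_N=v_N$. The factors $1+O(v_n)$ and $\Delta$ are holomorphic on the polydisc bounded by the $\tau$-contours, and equal $1$ at its centre. The powers of $v_n$ combine to $\prod_k\tau_k^{N_k}$, where
\[
N_k=\sum_{n\leq k}(m_n-n+1).
\]
So the coefficient vanishes unless $N_k\leq0$ for all $k$.

Suppose this holds and $(m_1\ldots m_N)\neq(0,1\ldots N-1)$. Strict concavity and summation by parts give
\[
\sum_nd(m_n)-d_*<\sum_nd'(n-1)(m_n-n+1)=\sum_{k<N}\big(d'(k-1)-d'(k)\big)N_k+d'(N-1)N_N\leq0 .
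\]
Such terms are annihilated by $I$. The remaining term $m_n=n-1$ has coefficient $\prod_{m=0}^{N-1}\bar q^{2m-2N}/b_m$. Since $\bar q^{2m-2N}/A_m=(-1)^{m+1}\bar q^{2N+2}/4$, the result follows from Lemma \ref{lem:I}(c).
\end{proof}

\subsection{Completion of the proof}

\begin{prop}\label{prop:res}
For every entire function $g$ of $p$,
\begin{equation}\label{eq:res}
\bra{\bm_\emptyset}g(P)\ket{\bm_{[N]}}=C_N\,b_0\cdots b_{N-1}\,I[g].
\end{equation}
\end{prop}
\begin{proof}
For polynomial $g$ both sides define linear functionals on $\mathcal A$, by Proposition \ref{prop:T}(c) and Lemma \ref{lem:I}(b). The $2^N$ classes $\psi_\lambda\in\mathcal A$ are linearly independent, because $\bra{\bm_\emptyset}\psi_\lambda(P)=\bra{\bm_\lambda}$. By Lemma \ref{lem:I}(a) they form a basis. On $\psi_\lambda$ the left hand side is $\langle\bm_\lambda|\bm_{[N]}\rangle=\delta_{\lambda,[N]}$, and by Lemma \ref{lem:top} so is the right hand side. An entire function is the limit of its Taylor polynomials, both at $P$ and uniformly on the torus.
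\end{proof}

By Propositions \ref{prop:T}(c) and \ref{prop:create},
\[
\mathbb P_t(\mu\to\nu;z)=\bra\mu\e^{t\LL}\ket\nu=\bra{\bm_\emptyset}F_\mu(P)\,\e^{tE(P)}\,G_\nu(P)\ket{\bm_{[N]}} .
\]
Applying \eqref{eq:res} to $g=\e^{tE}F_\mu G_\nu$ gives \eqref{eq:main}. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:current}: Distribution of the current}\label{sec:current}
Let $\ket{\omega}=\big((1,z^{-1})^{\mathsf T}\big)^{\otimes N}=\sum_\nu z^{-|\nu|}\ket\nu$. The left hand side of \eqref{eq:current} is $\bra\mu\e^{t\LL}\ket\omega$, and for $c\geq0$ the Bernoulli law in the theorem is $(1+c)^{-N}\bra{\bm_\emptyset}$. Put $b=b_0\cdots b_{N-1}$. By Propositions \ref{prop:create} and \ref{prop:res} it is enough to show that
\begin{equation}\label{eq:omega}
\ket\omega=b^{-1}H(P)\ket{\bm_{[N]}} .
\end{equation}
For $\sigma\in\{1,-1\}^N$ write $y^\sigma=(y_1^{\sigma_1}\ldots y_N^{\sigma_N})$ and $W_\sigma(y)=M_g(y)$, where $g$ is the product of the $a_j$ with $\sigma_j=-1$.

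\begin{lemma}\label{lem:W}
The element $\bra{\bm_\emptyset(y)}W_\sigma(y)\ket{\bm_{[N]}(y^\sigma)}$ vanishes unless $\sigma=(-1\ldots-1)$. In that case it equals
\[
b\,\Gamma(y),\qquad\text{where}\qquad \Gamma(y)=\prod_{j=1}^N\kappa(y_j)^{-1}\prod_{i<j}f(y_iy_j).
\]
\end{lemma}
\begin{proof}
We work in the shock basis. By Lemma \ref{lem:shock} the number of shocks changes only under $M_0$, and then by at most one. Each $a_j$ contains $s_0$ once, so all $N$ reflections are needed and each must create a shock.

Use the word $a_1a_2\cdots a_N$. Before $a_j$ is applied the shocks occupy sites $1\ldots j-1$, which carry the inhomogeneities $y_1^{-1}\ldots y_{j-1}^{-1}$. The vacancy at site $j$ must travel to site $1$, with weight $\prod_{i<j}f(y_iy_j)$. There it is filled, with weight $b_{j-1}/\kappa(y_j)$. The remaining factors of $a_j$ act on pairs of shocks and have weight $1$.
\end{proof}

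Let $y$ be generic. Proposition \ref{prop:T}(a) and Lemma \ref{lem:inv} give
\[
\bra{\pi(y)}\prod_{\sigma_j=-1}T(y_j^{-1})=\bra{\pi(y^\sigma)}W_\sigma(y)^{-1},\qquad
\prod_{\sigma'_j=1}T(y_j)\ket{\bar\pi(y)}=W_{-\sigma'}(y)\ket{\bar\pi(y^{-\sigma'})} .
\]
Since $W_\sigma(y)^{-1}W_{-\sigma'}(y)=W_{-\sigma\sigma'}(y^\sigma)$, Lemma \ref{lem:W} shows that the pairing of these two vectors is
\[
\delta_{\sigma,\sigma'}\;b\,\Gamma(y^\sigma)\prod_{j=1}^N\frac{\bar n(y_j^{-\sigma_j})}{1+cy_j^{\sigma_j}} .
\]
So the two families are dual bases up to scalars. The vector $\ket\omega$ is annihilated by $\LL_0\ldots\LL_{N-1}$ and is therefore fixed by every $W_\sigma$. Its expansion in the second family is
\[
\ket\omega=\frac1b\sum_\sigma\prod_{j=1}^Nh(y_j^{\sigma_j})\prod_{i<j}\frac1{f(y_i^{\sigma_i}y_j^{\sigma_j})}\prod_{\sigma_j=1}T(y_j)\,\ket{\bar\pi(y)},\qquad
h(u)=\frac{\kappa(u)(1+cu/z)}{\bar n(u^{-1})} .
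\]
Multiply this by $\prod_j(1+T(y_j^{-1}))$ and use
\[
T(y_j)\big(1+T(y_j^{-1})\big)=1+T(y_j),\qquad \frac1{f(uu')}=\frac{\xi(u')-\xi(u)}{Y(u')-Y(u)},\qquad Y(u^{-1})=Y(u).
\]
Vandermonde's formula turns the sum over $\sigma$ into a determinant with commuting entries:
\[
\prod_{j=1}^N\big(1+T(y_j^{-1})\big)\ket\omega=\frac1b\,
\frac{\det_{j,m}\big[\Phi_m(y_j)+\Phi_m(y_j^{-1})\big]}{\prod_{i<j}\big(Y(y_j)-Y(y_i)\big)}\,\ket{\bar\pi(y)},
\]
where $\Phi_m(u)=h(u)(1+T(u))\xi(u)^m$ for $m=0\ldots N-1$.

The function $\Phi_m$ has at most a simple pole at $u=1$, so $\Phi_m(u)+\Phi_m(u^{-1})$ is holomorphic in $Y$ near $0$. Its coefficient of $Y^i$ is
\[
\oint\frac{\dd u}{2\pi\ii}\frac{\Phi_m(u)\,Y'(u)}{Y(u)^{i+1}},\qquad\text{and}\qquad
h(u)Y'(u)=-\frac{D(u)(1+cu/z)(1+c/u)}{u^3\bar D(u^{-1})} .
\]
Now let $y\to\one$. The left hand side tends to $2^N\ket\omega$. The ratio on the right tends to the determinant of these Taylor coefficients, and $\ket{\bar\pi(y)}$ tends to $(\bar q/(1+c))^N\ket{\bm_{[N]}}$. Comparison with \eqref{eq:H} gives \eqref{eq:omega}, which proves Theorem \ref{thm:current}. \qed

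\end{document}
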